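\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cc}{\mathsf c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Exact range of the point-interaction approximation]{The exact range and the optimal error of the point-interaction approximation for contrasted bubbles at fixed frequencies}
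\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study time-harmonic acoustic scattering by $O(a^{-s})$ evenly distributed bubbles of size $a\ll1$, at mutual distances at least of order $a^t$, with scattering coefficients of order $a^q$. Any high density contrast is allowed, and the frequency may be far from, close to, or equal to the Minnaert frequency. We prove that the Foldy--Lax approximation of the far field holds for all such clusters if $t=0$, or if $q>t$ and $q\ge s$. Above the resonance, the condition $q\ge s$ can be dropped at frequencies below the first Dirichlet eigenfrequency of the domain containing the cluster. The error is $O(a^{3-s}+a^{2+(q-s)_+-(3t-q)_+})$, and this order is attained. In all the remaining cases, apart from that single eigenfrequency, we construct clusters of balls for which the error does not tend to zero, although the exact monopole coefficients are used. Clusters that are not evenly distributed, including metascreens, are also treated.
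\end{abstract}
\maketitle

\section{Introduction}

A gas bubble much smaller than the wavelength radiates essentially as a point source. The Foldy--Lax method \cite{Foldy} replaces a cluster of bubbles by a linear system for the strengths of these sources. We ask for which clusters this is legitimate at a given real frequency, and how accurate it is.

Let $D_m=z_m+aB_m$, $m=1,\dots,M$, be Lipschitz domains in $\R^3$ with disjoint closures and connected complements, and let $D$ be their union. The density and the bulk modulus are $\rho_m,k_m$ in $D_m$ and $\rho_0,k_0$ outside $D$. Put $\kappa_m^2=\omega^2\rho_m/k_m$, $\kappa=\kappa_0$ and $\delta_m=\rho_m/\rho_0$. The total field $u=u^I+u^s$, with $u^I=e^{i\kappa\theta\cdot x}$ and $u^s$ outgoing, is the unique solution of
\begin{equation}\label{model}
\begin{cases}
\Delta u+\kappa^2u=0\ \text{ in }\R^3\setminus\overline D,\qquad \Delta u+\kappa_m^2u=0\ \text{ in }D_m,\\
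u|_+=u|_-,\qquad \partial_\nu u|_+=\delta_m^{-1}\partial_\nu u|_-\ \text{ on }\partial D_m.
\end{cases}
\end{equation}
Let $\Phi(x)=e^{i\kappa|x|}/(4\pi|x|)$ and $\Phi_0(x)=1/(4\pi|x|)$. The far field is defined by $u^s=\Phi(x)(u^\infty(\hat x,\theta)+O(1/|x|))$. All pairings $\pr\cdot\cdot$ are bilinear.

Let $e_m$ be the equilibrium probability measure of $D_m$, so that $\Phi_0*e_m=1/\Cp_m$ on $\overline{D_m}$, where $\Cp_m$ is the capacitance. \emph{We choose the centre $z_m$ to be the barycentre of $e_m$.} Let $\Lambda_m(k)$ be the Dirichlet-to-Neumann map of $\Delta+k^2$ in $D_m$, and let $j_0(r)=\sin r/r$. Set
\[
N_m=\big(\delta_m^{-1}\Lambda_m(\kappa_m)-\Lambda_m(\kappa)\big)^{-1},\qquad
\hat e_m=\frac{e_m}{\pr{j_0(\kappa|\cdot-z_m|)}{e_m}}.
\]
The scattering coefficient $C_m$ is defined by
\begin{equation}\label{coef}
C_m^{-1}=\alpha_m+\frac{i\kappa}{4\pi},\qquad \alpha_m=\pr{(\Re\Phi)*\hat e_m+N_m\hat e_m}{\hat e_m}\in\R.
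\end{equation}
It depends on the $m$-th bubble only, and for a ball it is the exact monopole coefficient. The Foldy--Lax far field is
\begin{equation}\label{FL}
u^\infty_\FL(\hat x,\theta)=\sum_me^{-i\kappa\hat x\cdot z_m}Q_m,\qquad
C_m^{-1}Q_m+\sum_{l\ne m}\Phi(z_l-z_m)Q_l=-u^I(z_m).
\end{equation}
This system is always uniquely solvable, see \eqref{imag}. We write $r_{lm}=|z_l-z_m|$ and $d=\min\{1,\min_{l\ne m}r_{lm}\}$.

\begin{definition}\label{def}
Fix a bounded convex domain $\Omega\ni0$, constants $K\ge1$ and $\beta>0$, and exponents $0\le s\le3t\le3$ and $0\le q<3$. A cluster is \emph{admissible} if
\begin{enumerate}
\item $z_m\in\Omega$, and the $B_m$ lie in the unit ball and have Lipschitz character bounded by $K$;
\item $K^{-1}\le\kappa,\kappa_m\le K$, \ $\delta_m\le Ka^\beta$ and $|C_m|\le Ka^q$;
\item $M\le Ka^{-s}$ and $d\ge a^t/K$.
\end{enumerate}
It is \emph{evenly distributed} if, in addition, each ball of radius $a^{s/3}$ contains at most $K$ centres. We call $\Omega$, $K$ and the exponents the a priori bounds. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on them.
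\end{definition}

The inequality $s\le3t$ is no restriction, since $M\lesssim d^{-3}$. For $t=1$ the gaps between the bubbles may be arbitrarily thin. The exponent $q$ encodes both the contrast and the frequency. Indeed, we shall see that
\begin{equation}\label{alpha}
\alpha_m=\frac1{\Cp_m}\Big(1-\frac{\omega_M^2}{\omega^2}\Big)+O\Big(a+\frac{\delta_m}a\Big),\qquad
\omega_M^2=\frac{\Cp_m}{\rho_0|D_m|(k_m^{-1}-k_0^{-1})},
\end{equation}
where $\omega_M$ is the Minnaert frequency of $D_m$. So, if $\delta_m\asymp a^\beta$, the cases are as follows.
\begin{itemize}
\item If $\beta<2$, then $q=3-\beta$ and $\alpha_m<0$. If $\beta>2$, then $q=1$ and $\alpha_m>0$.
\item If $\beta=2$ and $1-\omega_M^2/\omega^2=l_Ma^{h_1}$ with $l_M\neq0$ and $0\le h_1\le1$, then $q=1-h_1$ and $\alpha_m$ has the sign of $l_M$.
\item All closer frequencies, including $\omega=\omega_M$, correspond to $q=0$.
\end{itemize}
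Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Our main results are the following.

\begin{theorem}\label{main}
Let the cluster be admissible and evenly distributed, and assume one of the conditions
\begin{enumerate}
\item[(I)] $q>t$ and $q\ge s$;
\item[(II)] $q>t$, $\alpha_m>0$ for all $m$, and $\kappa^2\le\lambda_1(\Omega)-1/K$;
\item[(III)] $t=0$.
\end{enumerate}
Then, for small $a$ and uniformly in $\hat x$ and $\theta$,
\begin{equation}\label{est}
u^\infty(\hat x,\theta)=u^\infty_\FL(\hat x,\theta)+O\big(a^{3-s}+a^{2+(q-s)_+-(3t-q)_+}\big).
\end{equation}
Both exponents are positive.
\end{theorem}

\begin{theorem}\label{opt}
Fix $\Omega$, $\kappa$, $s,t,q$ and a sign, the sign $+$ being allowed only if $q\le1$. Let $\beta=\min\{2,3-q\}$. For $K$ large there are admissible, evenly distributed clusters of identical bubbles, defined for all small $a$, with $|C_m|\asymp a^q$ and $\alpha_m$ of the given sign, which have the following property.
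\begin{enumerate}
\item If one of {\rm(I)--(III)} holds, then $\sup_{\hat x,\theta}|u^\infty-u^\infty_\FL|$ is bounded below by a constant multiple of the remainder in \eqref{est}.
\item Suppose that none of them holds, and that $\kappa^2\ne\lambda_1(\Omega)$ if the sign is $+$. Then the bubbles are balls and
\begin{equation}\label{fail}
\liminf_{a\to0}\ \sup_{\hat x,\theta}|u^\infty-u^\infty_\FL|\ge 4\pi/\kappa .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{uneven}
Let $t<\min\{q,1\}$, and consider admissible clusters that need not be evenly distributed.
\begin{enumerate}
\item The expansion \eqref{est} holds, with $(3t-\min\{q,1\})_+$ in place of $(3t-q)_+$, under {\rm(II)} or under one of the conditions
\begin{enumerate}
\item[(IV)] $\sum_{|z_m-x|<r}|C_m|\lesssim a^q+r^n$ for all $x$ and $r$, with a fixed $n\in(1,3]$;
\item[(V)] $q>s$ and $\alpha_m>0$ for all $m$.
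\end{enumerate}
Condition {\rm(IV)} holds for every admissible cluster if $q>t+2s/3$ or $q=s=3t$.
\item If $q\le t+2s/3$ and $q<3t$, then for $K$ large and $\beta=\min\{2,3-q\}$ there are admissible clusters of balls with $\alpha_m<0$ that satisfy \eqref{fail}.
\end{enumerate}
\end{theorem}

With $n=2$, condition (IV) covers metascreens, that is, clusters with $s\le q$ and $O(1+r^2a^{-s})$ centres in each ball of radius $r$.

\begin{remark}\label{rem}
(i) If $\alpha_m$ is replaced in \eqref{FL} by its explicit leading term in \eqref{alpha}, the remainder in \eqref{est} acquires the additional term $a^{1+q+(q-s)_+}$.

(ii) On the line $0<q=t<1$ the constants matter. There Theorem \ref{main} remains true if $q>t$ is replaced by $\max|C_m|\le\epsilon_0d$, with $\epsilon_0$ small in terms of the a priori bounds.

(iii) For positive coefficients we leave two cases undecided. One is the single frequency $\kappa^2=\lambda_1(\Omega)$ when $t<q<s$. The other concerns only uneven clusters: $t<q=s<3t$ with $\kappa^2\ge\lambda_1(\Omega)$, when (IV) fails.
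\end{remark}

The closest earlier result is the main theorem of Ammari, Challa, Choudhury and Sini \cite{ACCS}. It requires $t<\frac12$, $s\le\frac32$, $1\le\beta\le2$, $s+\beta\le3$, and a large constant in front of the contrast when $\beta=2$. Its counting argument assumes that the cluster is evenly distributed. Theorem \ref{main} reaches every $s<3$, every $t\le1$ and every $\beta>0$, and it needs no large constant.

In the regimes common to both theorems, our remainder is smaller by a factor of at least $a^{1/2}$. Consider for instance $q=s=3t$, which is the regime of the effective media of \cite{ACCS2}. For $\beta=2$ the error in \cite{ACCS} is at best $a^{1-2s/3}$, while \eqref{est} gives $a^2$. For $\beta<2$ that work needs $\beta>\frac32$, while \eqref{est} gives the error $a^\beta$ for all $\beta\in(0,2)$.

Two further differences should be noted. First, in place of $1/\Cp_m$, the coefficient of \cite{ACCS} contains the surface average of $|D_m|^{-1}\Phi_0*1_{D_m}$. The number $1/\Cp_m$ is the average of the same function against $e_m$. The two agree for balls but need not agree otherwise, and \eqref{alpha} is consistent with the Minnaert frequency of \cite{AFGLZ}. Second, \cite{ACCS} does not impose $q\ge t$ below the resonance. Theorem \ref{opt} shows that this condition is needed for the coefficients \eqref{coef}.

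The approximation near the Minnaert frequency was justified earlier by Ammari and Zhang \cite{AZ}. Random clusters in subcritical regimes are treated by Feppon and Ammari \cite{FA}, and a single bubble, uniformly in the frequency, by Li and Sini \cite{LS}. For related results see \cite{AGS} on nearly resonating particles, \cite{MS} on the time domain, and \cite{AS} on droplets with large coefficients of one sign. To our knowledge, neither the range of validity nor the optimal order was known for \eqref{model}.

We use several known ideas. Spreading point charges over disjoint balls is a device of Maz'ya and Movchan \cite{MM}. The unique continuation argument is that of Sawyer \cite{Saw}, applied here to measures. The invertibility of \eqref{FL} at real frequencies is known, see \cite{MiS}. Weakly radiating modes of rings are familiar in quantum optics \cite{Ase}.

Section \ref{s2} outlines the method. Section \ref{s3} proves the expansions and Section \ref{s4} their optimality. The auxiliary results are proved in Section \ref{s5}.

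\section{A brief description of the proof}\label{s2}

We write the scattered field as a single layer potential, and split its density into a combination of the $\hat e_m$ and a part with zero charge on each bubble. On the second part the integral equation is coercive as soon as the volume fraction $Ma^3$ is small. Eliminating this part gives an exact $M\times M$ system. It is symmetric, so the eliminated densities enter the far field only quadratically. The choice of the centres removes the remaining dipole terms.

It remains to bound the inverse of the Foldy--Lax matrix. We do this by compactness. An almost vanishing vector would produce a limiting field that does not radiate, and such a field is excluded by unique continuation or by the inequality $\kappa^2<\lambda_1(\Omega)$.

Outside the range (I)--(III), a cluster can trap a mode that radiates less than any prescribed power of $a$. We adjust the positions so that the Foldy--Lax system resonates exactly. The eliminated densities shift the true resonance by at least a fixed power of $a$, which is much more than its width. The true cluster then does not resonate, and the far fields differ.

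\section{Proof of Theorem \ref{main}}\label{s3}

We also prove Theorem \ref{uneven}(1). Throughout this section $Ma^3\to0$, and either $d\ge10a$, or the cluster is evenly distributed with $s<3$. We let $\cc$ be an upper bound for the $|C_m|$, equal to $Ka^q$ unless stated otherwise, and we put $\mm=\min\{1,M\cc\}$.

\subsection{Representation of the solutions}
Fix a large ball $\mathcal B$. For $g\in H^{-1}(\R^3)$ supported in $\mathcal B$ put
\[
Sg=\Phi*g,\qquad S_0g=\Phi_0*g,\qquad \hat g(\hat x)=\pr{e^{-i\kappa\hat x\cdot y}}{g},\qquad \|g\|^2=\pr{S_0g}{\bar g}=\|\nabla S_0g\|_{L^2}^2 .
\]
With $\gamma=\kappa/(16\pi^2)$ we have
\begin{equation}\label{basic}
|\pr wg|\le\|\nabla w\|_{L^2}\|g\|,\qquad \|(S-S_0)g\|_{W^{1,\infty}(\mathcal B)}\lesssim\|g\|,\qquad \Im\pr{Sg}{\bar g}=\gamma\|\hat g\|^2_{L^2(\mathbb S^2)}.
\end{equation}
The second bound holds because $\Phi-\Phi_0\in H^2_{\rm loc}$. The operator $S-S_0$ is moreover compact with values in $H^1(\mathcal B)$.

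On $X=H^{-1/2}(\partial D)\subset H^{-1}(\R^3)$ define
\[
\cA(\phi,\phi')=\pr{S\phi}{\phi'}+\sum_m\pr{N_m\phi_m}{\phi'_m},\qquad \phi_m=\phi|_{\partial D_m}.
\]
For $v=u^I+S\phi$ the jump relation gives $\partial_\nu v|_+=\Lambda_m(\kappa)v-\phi_m$. So the transmission conditions hold exactly when $v=-N_m\phi_m$ on each $\partial D_m$. Hence \eqref{model} is equivalent to
\begin{equation}\label{var}
\cA(\phi,\phi')=-\pr{u^I}{\phi'}\quad\text{for all }\phi'\in X,
\end{equation}
and $u^\infty=\hat\phi$.

\subsection{Integral identities}
\begin{lemma}\label{one}
For small $a$ the operator $N_m$ exists and $N_m\phi=-p_m^{-1}\pr1\phi+N_m'\phi$, where $p_m>0$ and $N_m'$ is real, symmetric and nonnegative. The function $N_m'\phi$ is the trace of some $w\in H^1(\R^3)$ with $\|\nabla w\|_{L^2}+a^{-1}\|w\|_{L^2}\lesssim\delta_m\|\phi\|$. Moreover \eqref{alpha} holds, and
\begin{equation}\label{Cdelta}
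|C_m|\delta_m\lesssim a^2(a+|C_m|),\qquad |C_m|\delta_m^2=o(a^3),\qquad |C_m|\gtrsim a\ \text{ if }\alpha_m>0 .
\end{equation}
\end{lemma}
The proof is in Section \ref{pone}.

Let $T_m=\frac12\int(y\otimes y-\frac13|y|^2I)\,de_m$, where $y=x-z_m$. Suppose that $(\Delta+\kappa^2)w=0$ near $\overline B(z_m,a)$. In the Taylor expansion of $w$ the linear term integrates to zero against $e_m$, and the trace of the quadratic term is cancelled by the normalization of $\hat e_m$. Thus
\begin{equation}\label{mean}
\pr w{\hat e_m}=w(z_m)+T_m:\nabla^2w(z_m)+O\big(a^3\|w\|_{C^3(B(z_m,a))}\big).
\end{equation}
For a ball, $\pr w{\hat e_m}=w(z_m)$ exactly.

Let $\A$ be the matrix of \eqref{FL}, and let $EQ=\sum_m Q_m\hat e_m$. Put
\[
Y_m=u^I(z_m),\qquad y_m=\pr{u^I}{\hat e_m}-Y_m=O(a^2),\qquad \mathbf R_{lm}=\cA(\hat e_l,\hat e_m)-\A_{lm}.
\]
By \eqref{coef} and the expansion of $j_0$ to second order, $\mathbf R_{mm}=O(a^4)$. For $l\ne m$,
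\begin{equation}\label{R}
\mathbf R_{lm}=(T_l+T_m):\nabla^2\Phi(z_l-z_m)+O(a^3r_{lm}^{-4}).
\end{equation}
If $r_{lm}\ge4a$, this follows by applying \eqref{mean} twice. Otherwise $r_{lm}\asymp a$ and all the terms are $O(1/a)$. For balls, $\mathbf R=0$ and $y=0$.

\subsection{Counting the bubbles}
A ball of radius $r$ contains $O(1+r^3d^{-3})$ centres, and $O(1+r^3a^{-s})$ centres if the cluster is evenly distributed. Summation over dyadic shells gives $M\lesssim d^{-3}$ and $\sum_{l\ne m}r_{lm}^{-4}\lesssim d^{-4}$. It also shows that
\[
\Sigma:=d^{-2}+\max_m\sum_{l\ne m}r_{lm}^{-2}
\]
is $O(d^{-3})$ in general, and $O(d^{-2}+a^{-s})$ for evenly distributed clusters.

Let $\chi_m$ be the multiple of the indicator function of $B(z_m,d/4K)$ for which $\pr w{\chi_m}=w(z_m)$ whenever $(\Delta+\kappa^2)w=0$ in that ball. Put $g_Q=\sum Q_m\chi_m$. Then
\begin{equation}\label{smear}
Q'\cdot\A Q=\pr{Sg_Q}{g_{Q'}}+\sum_mb_mQ_mQ_m',\qquad b_m=\alpha_m+O(1/d)\in\R .
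\end{equation}
In particular
\begin{equation}\label{imag}
\Im(\bar Q\cdot\A Q)=\gamma\Big\|\sum_mQ_me^{-i\kappa\hat x\cdot z_m}\Big\|^2_{L^2(\mathbb S^2)},
\end{equation}
which is positive for $Q\neq0$ by Rellich's lemma.

For $l\ne m$ we have $\partial_{ij}\Phi(z_l-z_m)=\pr{\partial_{ij}S\chi_l}{\chi_m}$. The operator $\partial_{ij}S$ is bounded on $L^2(\mathcal B)$, and $\|g_Q\|_{L^2}^2\asymp d^{-3}|Q|^2$, where $|Q|$ is the Euclidean norm. Together with \eqref{R} and the Schur test, this gives
\begin{equation}\label{CZ}
\big\|(\partial_{ij}\Phi(z_l-z_m))_{l\ne m}\big\|_{\ell^2\to\ell^2}\lesssim d^{-3},\qquad \|\mathbf R\|_{\ell^2\to\ell^2}\lesssim a^2d^{-3}.
\end{equation}

We measure the charges in the norm
\[
\|Q\|_\cE^2=\|g_Q\|^2+\sum_m|Q_m|^2/|C_m| ,
\]
and denote the dual norm by $\|\cdot\|_*$. Since $|Q|^2\le\cc\|Q\|_\cE^2$ and $Y\cdot Q=\pr{u^I}{g_Q}$, we have
\begin{equation}\label{data}
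\|Y\|_*^2\lesssim\mm,\qquad \|y\|_*^2\lesssim a^4M\cc .
\end{equation}

\subsection{The a priori estimates}
Let $X_0=\{h\in X:\pr1{h_m}=0\text{ for all }m\}$, so that $X=E\C^M\oplus X_0$. On $X_0$ put
\[
(h,h')=\pr{S_0h}{h'}+\sum_m\pr{N_m'h_m}{h_m'},\qquad \|h\|_0^2=(h,\bar h).
\]
Define $A_0:X_0\to X_0$, $L:\C^M\to X_0$ and $\psi\in X_0$ by requiring, for all $h'\in X_0$,
\[
(A_0h,h')=\cA(h,h'),\qquad (LQ,h')=\cA(EQ,h'),\qquad (\psi,h')=\pr{u^I}{h'}.
\]

\begin{lemma}\label{neutral}
We have $\|A_0-I\|^2+\|\psi\|_0^2\lesssim Ma^3$ and
\begin{equation}\label{L}
\|LQ\|_0^2\lesssim a^3\Sigma^2|Q|^2+\sum_m\delta_m^2|Q_m|^2/a .
\end{equation}
If $d\ge10a$, the term $a^3\Sigma^2|Q|^2$ can be replaced by $a^3d^{-3}\|g_Q\|^2+a^3d^{-4}|Q|^2$.
\end{lemma}
The proof is in Section \ref{pneutral}. By \eqref{Cdelta}, the last sum in \eqref{L} is $o(a^2)\|Q\|_\cE^2$.

\begin{proposition}\label{stab}
There is $\epsilon_0>0$ such that $\|Q\|_\cE\lesssim\|\A Q\|_*$ in each of the following cases.
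\begin{enumerate}
\item[(a)] $\cc\le\epsilon_0d$, and $\sum_{|z_m-x|<r}|C_m|\lesssim\cc+r^n$ for all $x$ and $r$, with a fixed $n\in(1,3]$.
\item[(b)] $\cc\le\epsilon_0d$, all $\alpha_m>0$, and either $\kappa^2\le\lambda_1(\Omega)-1/K$ or $M\cc\le\epsilon_0$.
\item[(c)] $d\gtrsim1$.
\end{enumerate}
\end{proposition}
The proof is in Section \ref{pstab}.

\subsection{The final approximations}\label{final}
Write the solution of \eqref{var} as $\phi=E\tilde Q+h$. Testing with $X_0$ gives $h=-A_0^{-1}(\psi+L\tilde Q)$. Testing with $E\C^M$ then gives
\[
\tilde\A\tilde Q=-\tilde Y,\qquad \tilde\A=\A+\mathbf R-L^\top A_0^{-1}L,\qquad \tilde Y=Y+y-L^\top A_0^{-1}\psi .
\]
A prime will mark the quantities that belong to the incident direction $-\hat x$. By symmetry,
\[
u^\infty=-\tilde Y'\cdot\tilde\A^{-1}\tilde Y-(\psi',A_0^{-1}\psi).
\]
Let $Q=-\A^{-1}Y$, so that $u^\infty_\FL=-Q'\cdot\A Q$. We have $\tilde Y=-\tilde\A Q+\xi$ with $\xi=y+\mathbf RQ-L^\top A_0^{-1}(\psi+LQ)$. Substitution yields the identity
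\begin{equation}\label{err}
u^\infty-u^\infty_\FL=\underbrace{-\big(\psi'+LQ',A_0^{-1}(\psi+LQ)\big)}_{I_1}+\underbrace{y'\cdot Q+Q'\cdot y}_{I_2}+\underbrace{Q'\cdot\mathbf RQ}_{I_3}\underbrace{{}-\xi'\cdot\tilde\A^{-1}\xi}_{I_4}.
\end{equation}

Put $\varepsilon=\cc\|\mathbf R\|_{\ell^2\to\ell^2}+\|L\|^2_{\cE\to X_0}$. Suppose that Proposition \ref{stab} applies and that $\varepsilon\to0$. Then $\tilde\A^{-1}$ exists and is uniformly bounded from $\|\cdot\|_*$ to $\|\cdot\|_\cE$, and $\|Q\|_\cE^2\lesssim\mm$. By \eqref{data} and Lemma \ref{neutral},
\begin{equation}\label{I}
|I_1|+|I_3|\lesssim Ma^3+\mm\varepsilon,\qquad |I_2|\lesssim a^2(\mm M\cc)^{1/2},\qquad |I_4|\lesssim a^4M\cc+\varepsilon(Ma^3+\mm\varepsilon).
\end{equation}
Since $M\lesssim d^{-3}$, we have $(\mm M\cc)^{1/2}\lesssim\mm(1+\cc d^{-3})$. Therefore
\begin{equation}\label{master}
|u^\infty-u^\infty_\FL|\lesssim Ma^3+\mm\big(\varepsilon+a^2(1+\cc d^{-3})\big),
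\end{equation}
where $\mm\lesssim a^{(q-s)_+}$ and $1+\cc d^{-3}\lesssim a^{-(3t-q)_+}$. We now check the cases. Note that $\cc/d\to0$ if $q>t$, and that $3t-q<2$ in that case.

Under (I), we have $s<3$, and case (a) holds with $n=3$. By \eqref{CZ} and \eqref{L},
\[
\varepsilon\lesssim a^2(1+\cc d^{-3})+a^3\cc(d^{-4}+a^{-2s})\lesssim a^2(1+\cc d^{-3})+a^{3-s}\to0 .
\]
Under (III), case (c) holds and $\varepsilon\lesssim a^2$.

Under (II), (IV) or (V), case (a) or (b) holds. Here $t<1$, which in Theorem \ref{main} follows from \eqref{Cdelta}. The last assertion of Lemma \ref{neutral} gives
\[
\varepsilon\lesssim a^2\big(1+(\cc+a)d^{-3}\big)\to0,
\]
and $a\lesssim\cc$ under (II). In each case \eqref{master} is the asserted expansion.

A ball of radius $r$ contains at most a constant times
\[
\min\{M,1+(r/d)^3\}\le1+M^{1-n/3}(r/d)^n
\]
centres. So (IV) holds if $q\ge s(1-n/3)+nt$. This is true for $n$ close to $1$ if $q>t+2s/3$, and for $n=3$ if $q=3t$. Theorems \ref{main} and \ref{uneven}(1) are proved.

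For Remark \ref{rem}(i), note that by \eqref{alpha} and \eqref{Cdelta} the replacement changes $\A$ by an operator of norm $O(a^2+a\cc)$ from $\|\cdot\|_\cE$ to $\|\cdot\|_*$. This changes $u^\infty_\FL$ by $O(\mm(a^2+a\cc))$. For Remark \ref{rem}(ii), repeat the proof with $\cc=\max|C_m|$. \qed

\section{Proof of Theorem \ref{opt}}\label{s4}

We also prove Theorem \ref{uneven}(2). We use identical balls of radius $a$, or identical prolate spheroids, with $\kappa_m=\kappa$. Their contrast $\delta$ is fixed by
\[
\frac{\delta}{(1-\delta)\kappa^2|D_m|}=\frac1{\Cp_m}\mp10^{-5}a^{-q}.
\]
Then $\delta\asymp a^{\min\{2,3-q\}}$. By \eqref{alpha}, the common value of the $\alpha_m$ is $\alpha=\pm10^{-5}a^{-q}(1+o(1))$. The common scattering coefficient $C$ satisfies $|C|\asymp a^q$.

\subsection{The order of the error}
If (II) holds with $s>q$, the remainder in \eqref{est} has the order $a^{2+q-3t}$, as it has for $s=q$. So we may assume that $s\le q$. The remainder is then of the order
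\[
a^{-s}\max\{a^3,\ a^{2+q},\ a^{2+2q-3t}\},
\]
and by \eqref{I} the term $I_4$ is of smaller order.

Take $\hat x=\theta$, and let $\epsilon>0$ be small and independent of $a$. We call \emph{sites} the points of $\epsilon^{-1}a^{s/3}\mathbb Z^3$ in $\frac12\Omega$. Their number is comparable to $\epsilon^3a^{-s}$ if $s>0$, and equals $1$ if $s=0$. In each of the three cases below, the off-diagonal part of $C\A$ has norm $O(\epsilon^3)+o(1)$ by the Schur test. Hence
\begin{equation}\label{born}
|Q+CY|+|Q'+CY'|\le\big(O(\epsilon^3)+o(1)\big)|C|M^{1/2}.
\end{equation}
The constants in $O(\cdot)$ do not depend on $\epsilon$.

\emph{Case 1: $a^3$ is largest, so $q\ge1$.} Put a ball at each site. Then $I_2=I_3=0$ and $\psi'=\bar\psi$. Since $\Sigma\lesssim M$, \eqref{L} gives $\|LQ\|_0^2\le(O(\epsilon^6)+o(1))Ma^3$, and likewise for $Q'$. The density
\[
h=-\operatorname{div}\sum_me^{-i\kappa\theta\cdot z_m}\theta\,1_{D_m}\in X_0
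\]
satisfies $\|h\|_0^2\lesssim Ma^3$ and $|\pr{u^I}h|\asymp Ma^3$. So $\|\psi\|_0^2\gtrsim Ma^3$, and $|I_1|\gtrsim Ma^3$ for small $\epsilon$.

\emph{Case 2: $a^{2+q}$ is largest and $q<1$.} Put a spheroid with axis $\theta$ at each site. Its equilibrium measure is the affine image of the uniform measure on a sphere. Hence $T_m=T=\tau_0a^2(\theta\otimes\theta-I/3)$ with a constant $\tau_0>0$. By \eqref{mean} and \eqref{born}, $|I_2|\asymp Ma^2|C|$. By \eqref{CZ}, $|I_3|\le(O(\epsilon^3)+o(1))Ma^2|C|$. By \eqref{L}, $I_1=O(Ma^3)+o(Ma^2|C|)$. So $I_2$ dominates.

\emph{Case 3: $a^{2+2q-3t}$ is strictly largest.} Then $0<t<q$. For each site $z$, put two such spheroids at $z$ and $z+d\theta$, with $d=\epsilon^{-1/2}a^t$. By \eqref{R}, the entry of $\mathbf R$ that joins two partners has the leading term
\[
2T:\nabla^2\Phi(d\theta)=\frac{\tau_0a^2}{\pi d^3}(1+o(1)).
\]
The rest of $\mathbf R$ has norm $O(\epsilon^{1/2})a^2d^{-3}$. To see this, note that $d$ is at most $\epsilon^{1/2}$ times the lattice spacing and that $a\le\epsilon^{1/2}d$. For distinct sites, replace $\nabla^2\Phi(z-z'\pm d\theta)$ by $\nabla^2\Phi(z-z')$ with error $O(d|z-z'|^{-4})$, and apply \eqref{CZ} to the lattice.

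For partners $l,m$ we have $Y'_lY_m=1+o(1)$. So \eqref{born} gives $|I_3|\asymp M|C|^2a^2d^{-3}$. The term $I_2$ is of smaller order. Since $\Sigma\lesssim d^{-2}+M$, \eqref{L} gives $|I_1|\le(O(\epsilon^{1/2})+o(1))|I_3|$. This proves Theorem \ref{opt}(1).

\subsection{Trapped modes of symmetric clusters}\label{sym}
From now on the bubbles are balls. Since $\mathbf R=0$ and $y=0$, the system \eqref{FL} is exactly the restriction of \eqref{var} to $E\C^M$. Let $L^{\rm r}$ be defined as $L$, with $\Re\Phi$ in place of $\Phi$. All the clusters below satisfy
\begin{equation}\label{geo}
Ma^3\to0,\qquad 10a\le d\to0,\qquad \text{each centre is at distance exactly $d$ from another one.}
\end{equation}

\begin{lemma}\label{low}
There is an absolute constant $K_0$ such that, under \eqref{geo} and for small $a$, we have $\|L^{\rm r}Q\|_0\ge a^{K_0}|Q|$ for all real $Q$.
\end{lemma}
The proof is in Section \ref{plow}.

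Let $\Theta$ be the rotation by $\pi/n$ about the $x_3$-axis. For a $\Theta$-invariant cluster, the \emph{sector} consists of the vectors, densities or functions that change sign under $\Theta$. If the cluster is symmetric in $x_3$, we may also require them to be even in $x_3$.

\begin{lemma}\label{crit}
Fix $\nu>0$ and $n>(K_0+4)/\nu$. Let a $\Theta$-invariant cluster satisfy \eqref{geo} and lie in a ball $B(0,O(a^\nu))$. If the largest eigenvalue of $\Re\A$ on the sector is $0$, then \eqref{fail} holds.
\end{lemma}
\begin{proof}
Write $\mathcal F\phi=\hat\phi$ and $\cA=\mathcal H+i\gamma\mathcal F^*\mathcal F$ with $\mathcal H$ real. We work in the sector, and give $\phi=EQ+h$ the norm $(|Q|^2+\|h\|_0^2)^{1/2}$.

On $X_0$ the form $\mathcal H$ is $I+o(1)$. Since $\Re\A\le0$, Lemma \ref{low} shows that its Schur complement is at most $-\frac12a^{2K_0}$. By \eqref{L}, $\|L^{\rm r}\|\lesssim a^{-3/2}$. Hence $\|\mathcal H^{-1}\|\lesssim a^{-2K_0-3}$.

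A density in the sector annihilates all polynomials of degree less than $n$. Subtract the Taylor polynomial from the plane wave and use \eqref{basic}. This gives $|\hat\phi|\lesssim a^{n\nu}\|\phi\|$, so $\|\mathcal F\|\lesssim a^{n\nu-2}$. Thus $\|\mathcal F\|^2\|\mathcal H^{-1}\|\to0$. Consequently the operator $-\mathcal F\cA^{-1}\mathcal F^*$, whose kernel is $u^\infty$, tends to zero on the sector.

On the other hand, let $Q^0\ne0$ be a null vector of $\Re\A$ in the sector, and put $w=\mathcal FEQ^0$. Then $w\neq0$ and $\A Q^0=i\gamma((\mathcal F^*w)(z_m))_m$. So the operator with kernel $u^\infty_\FL$ maps $w$ to $iw/\gamma$. The two operators therefore differ in norm by at least $(1-o(1))/\gamma$. That norm is at most $4\pi\sup|u^\infty-u^\infty_\FL|$, and $1/(4\pi\gamma)=4\pi/\kappa$.
\end{proof}

If none of (I)--(III) holds, then either $q\le t$ and $t>0$, or $t<q<s$. In the second case with the sign $+$, we have $\kappa^2>\lambda_1(\Omega)$ by assumption.

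\emph{The case $q\le t$, $t>0$.} Take $\nu=t$ and fix $n\ge3$ as in Lemma \ref{crit}. Place the centres at the vertices of two regular $2n$-gons with side $r_1=50a^t$, one above the other, in the planes $x_3=\pm\rho/2$. Here $r_1/5\le\rho\le2r_1$. The sector, taken even in $x_3$, has dimension one. On it $\Re\A$ equals $\alpha+(S_1+S_2)/4\pi+o(1)$, where
\[
S_1=\sum_{j=1}^{2n-1}\frac{(-1)^j}{r_j},\qquad S_2=\sum_{j=0}^{2n-1}\frac{(-1)^j}{(r_j^2+\rho^2)^{1/2}},\qquad r_j=r_1\frac{\sin(\pi j/2n)}{\sin(\pi/2n)}.
\]
Pair the indices $j$ and $2n-j$, and use $r_2\ge\sqrt3r_1$. The bounds for alternating sums give
\[
-2/r_1\le S_1\le-0.8/r_1,\qquad 1/\rho-2/r_1\le S_2\le1/\rho .
\]
So $S_1+S_2\ge1/r_1$ for $\rho=r_1/5$, and $S_1+S_2\le-0.3/r_1$ for $\rho=2r_1$. Since $|\alpha|\le2\cdot10^{-5}a^{-t}$, the eigenvalue changes sign, and so it vanishes for some $\rho$. The cluster has $4n$ bubbles, so it is admissible and evenly distributed for large $K$. Lemma \ref{crit} gives \eqref{fail}.

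\emph{Negative coefficients with $q>t$.} Let $0<\mu<q/3$ satisfy $q-2\mu<1$. Put $k=\lceil2a^{-\mu}\rceil$ and $\nu=q-3\mu$, and fix $n$ as in Lemma \ref{crit}. Take as centres
\[
d\bigcup_{j=0}^{2n-1}\Theta^j\big(\{1,\dots,k\}^3+(\Lambda nk,0,0)\big),\qquad d\asymp k^2/|\alpha|\asymp a^{q-2\mu},
\]
where $\Lambda$ is a large constant. The cluster has radius $O(a^\nu)$, and $M\asymp a^{-3\mu}$.

At each centre, the sum of $\Re\Phi$ over the other centres of the same cube is comparable to $k^2/d$. The sum of $|\Phi|$ over the other cubes is $O(nk^2/(\Lambda d))$. Fix $\Lambda$ so large that the second sum is at most half of the first. Test with the vector equal to $(-1)^j$ on the $j$-th cube, and use the Schur test for the upper bound. It follows that the largest eigenvalue of $\Re\A-\alpha$ on the sector lies between $c_1k^2/d$ and $c_2k^2/d$, for some constants $c_1,c_2>0$. It is continuous in $d$, and $\alpha<0$. So for some $d\in[c_1k^2/|\alpha|,\,c_2k^2/|\alpha|]$ Lemma \ref{crit} applies, and \eqref{fail} holds.

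It remains to choose $\mu$. If $q<s$, take $\mu$ so close to $q/3$ that $q-2\mu<s/3$. The cluster is then admissible and evenly distributed. In Theorem \ref{uneven}(2), take $\mu=(q-t)/2$. Then $3\mu<q$, $3\mu\le s$ and $d\asymp a^t$, so the cluster is admissible for large $K$.

\subsection{Trapping in a cavity}
The remaining case is $\alpha>0$, $t<q<s$ and $\kappa^2>\lambda_1(\Omega)$. We write $O(a^\infty)$ for a quantity smaller than every power of $a$.

\emph{Step 1: the cluster.} Let $\Omega_0\Subset\Omega$ be the dilate of $\Omega$ with $\lambda_1(\Omega_0)=\kappa^2$. Fix a nonzero $\varphi\ge0$ in $C_c^\infty(\frac12\Omega_0)$. The form
\begin{equation}\label{plus}
\int\big(|\nabla v|^2-\kappa^2|v|^2\big)+|\pr v\varphi|^2
\end{equation}
is positive definite on $H_0^1(\Omega_0)$. By continuity under dilations, it is positive definite on $H^1_0(\Omega_1)$, where $\Omega_1=(1+\eta)^2\Omega_0\subset\Omega$ and $\eta>0$ is small. Let $\Delta_\tau$ be the Dirichlet Laplacian of $\tau\Omega_0$, and put
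\[
m(\tau)=1+\pr{(-\Delta_\tau-\kappa^2)^{-1}\varphi}\varphi .
\]
Since $\varphi$ is not orthogonal to the ground state, we have $m(1-\eta)>0>m(1+\eta)$ for small $\eta$. Fix such an $\eta$, and fix $t'\in(q/3,s/3)$.

Let $W=(1+\eta)\Omega_0\setminus\overline{\Omega_0}$. Take the points of $a^{t'}\mathbb Z^3$ in $W$ that have a lattice neighbour in $W$, and dilate them by a factor $\tau\in[1-\eta,1+\eta]$. These are the centres. The cluster is admissible and evenly distributed, it satisfies \eqref{geo}, and $d=\tau a^{t'}$. Moreover $\cc/d\to0$, and in \eqref{smear} we have $b_m=b\asymp a^{-q}$. All the estimates below are uniform in $\tau$.

\emph{Step 2: a stable extension.} On $X^+=\C\varphi\oplus X$ define
\[
\cA^+(x\varphi+\phi,x'\varphi+\phi')=\pr{S(x\varphi+\phi)}{x'\varphi+\phi'}+\sum_m\pr{N_m\phi_m}{\phi_m'}+xx'.
\]
Let $\A^+$ be its matrix on $\C\varphi\oplus E\C^M$. The associated form is $\pr{Sg}{g'}+xx'+b\,Q\cdot Q'$, with $g=x\varphi+g_Q$.

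We claim that $\A^+$ has a uniformly bounded inverse for the norm $(|x|^2+\|Q\|_\cE^2)^{1/2}$. Otherwise take a normalized sequence whose images tend to zero, and let $(x_*,g_*)$ be a weak limit of $(x,g)$. As in the proof of Proposition \ref{stab}(b), the function $v=Sg_*$ lies in $H_0^1(\Omega_1)$, and
\[
\int\big(|\nabla v|^2-\kappa^2|v|^2\big)+|x_*|^2\le0 .
\]
The equation tested with $\varphi$ gives $x_*=-\pr v\varphi$. So $v=0$ by \eqref{plus}, and $g_*=0$. The compactness of $S-S_0$ then gives $\|g\|^2+|x|^2+b|Q|^2\to0$, a contradiction.

Let $L^+$ be the analogue of $L$. The density $\varphi$ contributes $O((Ma^3)^{1/2})$ to it, by \eqref{cut} below. Hence $\|L^+\|\to0$ by Lemma \ref{neutral}. Let $u^{\infty,+}$ and $u_\FL^{\infty,+}$ be the far fields obtained from \eqref{var} with $\cA^+$, on $X^+$ and on $\C\varphi\oplus E\C^M$ respectively. The argument of Section \ref{final} gives
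\begin{equation}\label{close}
\sup|u^{\infty,+}-u_\FL^{\infty,+}|\to0 .
\end{equation}

\emph{Step 3: a rank-one formula.} Let $f\in X^+$ solve $\cA^+(f,x'\varphi+\phi')=x'$ for all $x',\phi'$, and let $\sigma$ be its $\varphi$-coordinate. Uniqueness for \eqref{var} shows that $\sigma\ne0$. Testing with $\bar f$ gives $|\Im\sigma|=\gamma\|\hat f\|_{L^2}^2$.

By symmetry, the solution of the extended scattering problem has the $\varphi$-coordinate $-\hat f(-\theta)$. Adding $\hat f(-\theta)f/\sigma$ to it cancels this coordinate and produces the solution of \eqref{var}. So $u^\infty-u^{\infty,+}=\hat f(\hat x)\hat f(-\theta)/\sigma$, and
\begin{equation}\label{rank}
\|u^\infty-u^{\infty,+}\|_{L^2(\mathbb S^2\times\mathbb S^2)}=\frac{|\Im\sigma|}{\gamma|\sigma|}.
\end{equation}
The same holds for the Foldy--Lax quantities, with $f_\FL=x\varphi+EQ$ and $\sigma_\FL=x$.

\emph{Step 4: tuning.} The function $U=S(x\varphi+g_Q)$ is bounded in $H^1(\mathcal B)$, and it satisfies
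\begin{equation}\label{U}
(-\Delta-\kappa^2)U+b^{-1}\sum_m\pr U{\chi_m}\chi_m=x\varphi,\qquad \pr U\varphi=1-x .
\end{equation}
Let $\zeta$ be a real cutoff, supported in a fixed compact part of $\tau W$, with bounded gradient, and constant on the support of each $\chi_m$. Such a function is obtained by modifying a smooth cutoff in the balls $B(z_m,d/2)$. Testing \eqref{U} with $\zeta^2\bar U$ gives
\[
\int|\nabla(\zeta U)|^2+b^{-1}\sum_m|\pr{\zeta U}{\chi_m}|^2=\int(|\nabla\zeta|^2+\kappa^2\zeta^2)|U|^2 .
\]
By the Poincar\'e inequality in the lattice cubes, the left side is at least a constant times $a^{q-3t'}\int|\zeta U|^2$. Since $q<3t'$, iteration with nested cutoffs shows that $U=O(a^\infty)$ in $H^1$ on compact parts of $\tau W$.

Next take $\zeta$, again constant on the support of each $\chi_m$, equal to $0$ on $\tau\Omega_0$ and to $1$ near infinity, with $\nabla\zeta$ supported in a compact part of $\tau W$. Test \eqref{U} with $\zeta\bar U$ on a large ball and take imaginary parts. This gives
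\[
|\Im\sigma_\FL|=\gamma\|\hat f_\FL\|^2_{L^2}=\Big|\Im\int\bar U\,\nabla U\cdot\nabla\zeta\Big|=O(a^\infty).
\]

For $\tau=1\pm\eta$, every weak limit of $U$ vanishes in $\tau W$. So it equals $x_*(-\Delta_\tau-\kappa^2)^{-1}\varphi$ in $\tau\Omega_0$, where $x_*$ is the corresponding limit of $x$. By \eqref{U}, $\sigma_\FL\to1/m(\tau)$. These two limits have opposite signs, and $\sigma_\FL$ is continuous in $\tau$. We can therefore choose $\tau=\tau(a)$ with $\Re\sigma_\FL=0$. For this choice $x=\sigma_\FL=O(a^\infty)$, and the Foldy--Lax version of \eqref{rank} equals $1/\gamma$.

\emph{Step 5: the true cluster does not resonate.} The function $(\Im\Phi)*f_\FL$ is the Herglotz wave with density $\gamma\hat f_\FL$, so it is $O(a^\infty)$ with its derivatives. Put $\mathbf q=(x,Q)$. Conjugating the equation for $\mathbf q$ gives $\A^+(\mathbf q-\bar{\mathbf q})=-2i(\Im\A^+)\bar{\mathbf q}=O(a^\infty)$. Thus $\Im Q=O(a^\infty)$, and
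\[
r:=L^+\mathbf q=L^{\rm r}(\Re Q)+O(a^\infty).
\]
The identity $\pr U\varphi=1-x$ forces $\sum|Q_m|\gtrsim1$. So $\|r\|_0\gtrsim a^{K_0+3}$ by Lemma \ref{low}, and $(r,r)=(1+o(1))\|r\|_0^2$. Block elimination now gives
\[
\sigma-\sigma_\FL=\Big(r,\big(A_0-L^+(\A^+)^{-1}(L^+)^\top\big)^{-1}r\Big)=(1+o(1))\|r\|_0^2 .
\]
Hence $|\Im\sigma|/|\sigma|\to0$. Together with \eqref{close} and \eqref{rank}, this shows that the $L^2$ norm of $u^\infty-u_\FL^\infty$ tends to $1/\gamma$, which implies \eqref{fail}. \qed

\section{Proofs of auxiliary results}\label{s5}

\subsection{Proof of Lemma \ref{one}}\label{pone}
We drop the index $m$ and identify boundary values with their harmonic extensions to $D$. Let $\Gamma$ be the inverse of the Dirichlet operator $-\Delta$ on $L^2(D)$, so that $\|\Gamma\|\lesssim a^2$. The solution of $(\Delta+k^2)v_k=0$ with the boundary values of $v$ is $v_k=(1-k^2\Gamma)^{-1}v$. Hence $B=\delta^{-1}\Lambda(\kappa_m)-\Lambda(\kappa)$ satisfies
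\[
\delta\pr{Bv}{v'}=(1-\delta)\int_D\nabla v\cdot\nabla v'-\int_D(Vv)v',\qquad V=\kappa_m^2-\delta\kappa^2+O(a^2),
\]
where $V$ is a real, symmetric, uniformly positive operator on $L^2(D)$.

This form is block diagonal with respect to the constants and the space $\mathcal V=\{v:\int_Dv\,V1=0\}$. On the constants,
\[
\pr{B1}1=-p,\qquad p=\delta^{-1}(\kappa_m^2-\delta\kappa^2)|D|(1+O(a^2)).
\]
For $v\in\mathcal V$ we have $\|v\|_{L^2}\lesssim\inf_c\|v-c\|_{L^2}\lesssim a\|\nabla v\|_{L^2}$. So $\pr{Bv}{\bar v}\ge\|\nabla v\|_{L^2(D)}^2/2\delta$. Also, $v$ has an extension $w$ to $\R^3$ with $\|\nabla w\|_{L^2}+a^{-1}\|w\|_{L^2}\lesssim\|\nabla v\|_{L^2(D)}$. Let $N'$ be the inverse of the block on $\mathcal V$. The Lax--Milgram lemma and \eqref{basic} give its stated properties.

We have $\|e\|^2=1/\Cp\asymp1/a$ and $\hat e=(1+O(a^2))e$. Also $\Re\Phi-\Phi_0=O(a)$ for $|x|\le2a$. Therefore
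\[
\alpha=\frac1\Cp-\frac{\delta}{(\kappa_m^2-\delta\kappa^2)|D|}+O\Big(a+\frac\delta a\Big),
\]
which is \eqref{alpha}. In particular $\alpha\le O(1/a)$, which gives the last claim in \eqref{Cdelta}. If $\delta/a^2$ exceeds a large constant, then $|C|\lesssim a^3/\delta$. Otherwise $\delta\lesssim a^2$, and in any case $|C|\le4\pi/\kappa$. This proves the other two claims. \qed

\subsection{Proof of Lemma \ref{neutral}}\label{pneutral}
Let $O_j$ be the connected components of $\bigcup_mB(z_m,2a)$. If $d\ge10a$, they are balls. In the other case each contains at most $K$ centres, because $a\ll a^{s/3}$. Let
\[
\zeta(x)=\min\big\{1,(2-\min_m|x-z_m|/a)_+\big\}.
\]
For $h\in X_0$, $w\in H^1(\bigcup O_j)$ and constants $w_j$, we have $\pr wh=\pr{\sum_j\zeta(w-w_j)1_{O_j}}h$. So, by \eqref{basic},
\begin{equation}\label{cut}
|\pr wh|^2\lesssim\|h\|^2\sum_j\int_{O_j}\big(|\nabla w|^2+a^{-2}|w-w_j|^2\big).
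\end{equation}
For Lipschitz $w$ and suitable $w_j$, the sum is $O(a^3\sum_j\sup_{O_j}|\nabla w|^2)$. Taking $w=u^I$ and $w=(S-S_0)h'$, with $h'\in X_0$, gives the bounds for $\psi$ and $A_0-I$.

Next,
\[
(LQ,h)=\pr{SEQ}h+\sum_mQ_m\pr{N_m'\hat e_m}{h_m}.
\]
On $O_j$, remove from $SEQ$ the terms $Q_lS_0\hat e_l$ with $z_l\in O_j$. What is left has gradient
\[
O\Big(\sum_{z_m\in O_j}\Big(|Q_m|+\sum_{l\ne m}|Q_l|r_{lm}^{-2}\Big)\Big).
\]
By \eqref{cut} and the Schur test, it contributes $O(a^3\Sigma^2|Q|^2)$ to $\|LQ\|_0^2$.

Suppose that $d\ge10a$. The removed term is then constant on $\partial D_m$ and contributes nothing. By Lemma \ref{one} and \eqref{cut}, the terms with $N'_m$ contribute $O(\sum\delta_m^2|Q_m|^2/a)$.

Suppose that $d<10a$. The removed terms contribute $O(|Q|^2/a)$, by \eqref{cut} with $w_j=0$. So do the terms with $N_m'$, by the Cauchy--Schwarz inequality for the nonnegative forms $N'_m$. Since $1/a\lesssim a^3d^{-4}$ in this case, \eqref{L} follows.

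For the last assertion, let $v_m=\sum_{l\ne m}Q_l\Phi(\cdot-z_l)$. In $B(z_m,d/2)$ it equals $S(g_Q-Q_m\chi_m)$ and solves the Helmholtz equation. Interior estimates give
\[
\sum_m\sup_{B(z_m,2a)}|\nabla v_m|^2\lesssim d^{-3}\Big(\|\nabla Sg_Q\|^2_{L^2(\mathcal B)}+\frac{|Q|^2}d\Big)\lesssim d^{-3}\|g_Q\|^2+d^{-4}|Q|^2 .
\]
By \eqref{mean}, the gradient of $\sum_{l\ne m}Q_lS\hat e_l-v_m$ on $B(z_m,2a)$ is $O(a^2\sum_l|Q_l|r_{lm}^{-4})$. Its $\ell^2$ norm in $m$ is $O(d^{-2}|Q|)$. Now use \eqref{cut} as before. \qed

\subsection{Proof of Proposition \ref{stab}}\label{pstab}
In this proof $Z=\A Q$.

\emph{Case} (c). Here $M$ is bounded and $\|Q\|_\cE^2\asymp\sum|Q_m|^2/|C_m|$. The configurations range over a compact set, so \eqref{imag} gives $|Q|^2\lesssim\|Z\|_*\|Q\|_\cE$. The $m$-th equation gives $|Q_m|^2/|C_m|\le|Z_m||Q_m|+O(|Q|^2)$. Summing over $m$ proves the claim.

In the two compactness arguments below we may therefore assume that $d\to0$, and hence $\cc\to0$. We pass to subsequences freely. In particular $\kappa$ converges, and we keep the same letter for its limit.

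\emph{Case} (b). For small $\epsilon_0$, the numbers in \eqref{smear} satisfy $b_m\ge1/(2|C_m|)$. So
\begin{equation}\label{garding}
\Re(\bar Q\cdot Z)\ge\tfrac12\|Q\|_\cE^2+\Re\pr{(S-S_0)g_Q}{\overline{g_Q}} .
\end{equation}
The last term is $O((\sum|Q_m|)^2)=O(M\cc)\|Q\|_\cE^2$. This settles the case $M\cc\le\epsilon_0$.

Now let $\kappa^2\le\lambda_1(\Omega)-1/K$, and suppose that $\|Q\|_\cE=1$ and $\|Z\|_*\to0$ along a sequence of clusters. Then $g_Q$ converges weakly to some $g$ supported in $\overline\Omega$. By \eqref{garding} and the compactness of $S-S_0$, we have $g\neq0$. By \eqref{imag}, $\hat g=0$. So $v=Sg$ vanishes outside $\overline\Omega$ by Rellich's lemma, and $0\ne v\in H_0^1(\Omega)$. Finally, \eqref{smear} and lower semicontinuity give
\[
\int\big(|\nabla v|^2-\kappa^2|v|^2\big)=\Re\pr{Sg}{\bar g}\le0 ,
\]
which contradicts $\kappa^2<\lambda_1(\Omega)$.

\emph{Case} (a). Summation over dyadic shells gives
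\[
\sum_{l:\,0<r_{lm}<\rho}|C_l|/r_{lm}\lesssim\cc/d+\rho^{n-1}.
\]
Choose $\epsilon_0$ and $\rho_0$ so that the left side is at most $2\pi$ for $\rho\le\rho_0$. The Schur test with weights $|C_m|$ also shows that $\|Q\|_\cE^2\asymp\sum|Q_m|^2/|C_m|$. So, if the claim fails, there is a sequence with
\[
\sum|Q_m|^2/|C_m|=1,\qquad \sum|C_m||Z_m|^2\to0 .
\]
Consider the measures $\mu=\sum|C_m|\delta_{z_m}$ and $f=\sum Q_m\delta_{z_m}$, where $\delta_z$ is the Dirac mass. Their total variations are bounded. Let $\mu\to\mu_*$, $f\to f_*$ and $|f|\to F$ weakly. Then $\mu_*(B(x,r))\lesssim r^n$.

Let $\Phi^\rho$ be $\Phi$ multiplied by a continuous cutoff with values in $[0,1]$, which vanishes near $0$ and equals $1$ for $|x|\ge\rho$. The system gives
\begin{equation}\label{split}
\frac{|Q_m|}{|C_m|}\le|Z_m|+|\Phi^\rho*f(z_m)|+\sum_{l:\,0<r_{lm}<\rho}\frac{|Q_l|}{4\pi r_{lm}} .
\end{equation}
For fixed $\rho$, $\Phi^\rho*f\to\Phi^\rho*f_*$ uniformly on $\overline\Omega$. As $\rho\to0$, $\Phi^\rho*f_*\to v:=\Phi*f_*$ in $L^1(\mu_*)$, by the growth bound for $\mu_*$.

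Let $\varphi\ge0$ be continuous. Multiply \eqref{split} by $|C_m|\varphi(z_m)$ and sum over $m$. The last term contributes at most $\frac12\sum_l|Q_l|\sup_{B(z_l,\rho)}\varphi$. Pass to the limit along the sequence, and then let $\rho\to0$. We obtain $\frac12\int\varphi\,dF\le\int\varphi|v|\,d\mu_*$, so $|f_*|\le2|v|\mu_*$.

By \eqref{imag}, $f_*$ has zero far field. So $v$ has compact support. Put $\lambda=2\mu_*+\kappa^2dx$. Then $v\in L^1(\lambda)$ and
\[
v=\Phi_0*G,\qquad G=f_*+\kappa^2v\,dx,\qquad |G|\le|v|\lambda .
\]
This identity holds $\lambda$-almost everywhere, because $(\Phi-\Phi_0)*f_*$ and $\kappa^2\Phi_0*v$ are continuous and agree as distributions.

We now use Sawyer's inequality \cite[Lemma 1]{Saw}, see also \cite{KS}. Let $P_N(\cdot,y)$ be the Taylor polynomial of degree $N-1$ of $\Phi_0(\cdot-y)$ at $0$. There is an absolute constant $C_S$ such that, for all $N\ge1$ and all $x\ne y\ne0$ in $\R^3$,
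\[
|\Phi_0(x-y)-P_N(x,y)|\le C_S(|x|/|y|)^N\Phi_0(x-y).
\]
Fix $r>0$ such that $C_S\int_{B(x_0,r)}\Phi_0(x-y)\,d\lambda(x)\le\frac12$ for all $x_0$ and $y$. This is possible because $n>1$.

Suppose that $v$ vanishes near a point, which we take as the origin. Then $G$ vanishes there too, and $\int P_N(x,y)\,dG(y)=0$. Hence
\[
|x|^{-N}|v(x)|\le C_S\int\Phi_0(x-y)\,|y|^{-N}|v(y)|\,d\lambda(y).
\]
Integrate over $B(0,r)$ against $\lambda$, and absorb the part of the right side with $|y|<r$. This yields
\[
\int_{B(0,r)}(r/|x|)^N|v|\,d\lambda\le\int|v|\,d\lambda\qquad\text{for all }N.
\]
So $v=0$ in $B(0,r)$. Since $r$ does not depend on the point, $v\equiv0$ and $f_*=0$.

It follows that $\Phi^{\rho_0}*f\to0$ uniformly on $\overline\Omega$. Take the norm of \eqref{split} in $L^2(\mu)$, with $\rho=\rho_0$. The Schur test gives $1\le o(1)+\frac12$, a contradiction. \qed

\subsection{Proof of Lemma \ref{low}}\label{plow}
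We first show that there are absolute constants $\ell_0$ and $c_0>0$ with the following property. Let $\zeta_l$ be points with $|\zeta_l|\ge1$ and mutual distances at least $1$. Let $Q_l\in[-1,1]$, with $|Q_{l_0}|=|\zeta_{l_0}|=1$ for some $l_0$. Then there is a real spherical harmonic $\mathcal Y$, normalized in $L^2$ and of degree $\ell\in[3,\ell_0]$, such that
\begin{equation}\label{mom}
\Big|\sum_lQ_l|\zeta_l|^{-\ell-1}\mathcal Y(\zeta_l/|\zeta_l|)\Big|\ge c_0 .
\end{equation}

Suppose not. For $\ell\ge3$ the tails of these sums are uniformly small. So a diagonal argument produces a possibly infinite family of the same kind, for which all the sums with $\ell\ge3$ vanish. Consider
\[
\sum_lQ_l\big(\Phi_0(x-\zeta_l)-P_3(x,\zeta_l)\big).
\]
This series converges locally uniformly away from the $\zeta_l$ and is harmonic there. It vanishes near $0$, hence identically. But it has a pole at $\zeta_{l_0}$, a contradiction.

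Now normalize $\max|Q_l|=|Q_{l_0}|=1$. By \eqref{geo}, choose $m$ with $r_{l_0m}=d$. Put $\zeta_l=(z_l-z_m)/d$ for $l\ne m$, and take $\mathcal Y$ from \eqref{mom}. Let $h=a^{-2}\mathcal Y((\cdot-z_m)/a)$ on $\partial D_m$, and $h=0$ on the other boundaries. Then $h\in X_0$ and $\|h\|_0\lesssim a^{-1/2}$.

By radial symmetry, the $m$-th bubble contributes nothing to $(L^{\rm r}Q,h)$. For $l\ne m$, the addition theorem for the spherical Bessel functions $j_\ell,y_\ell$ gives
\[
\pr{\Re\Phi(\cdot-z_l)}h=-\kappa j_\ell(\kappa a)y_\ell(\kappa r_{lm})\,\mathcal Y(\zeta_l/|\zeta_l|)
=\frac{a^\ell\big(\mathcal Y(\zeta_l/|\zeta_l|)+O(r_{lm}^2)\big)}{(2\ell+1)r_{lm}^{\ell+1}} .
\]
Since $\sum_l|\zeta_l|^{-2}\lesssim1/d$, we obtain
\[
|(L^{\rm r}Q,h)|\ge\frac{a^\ell}{(2\ell+1)d^{\ell+1}}\big(c_0-O(d)\big).
\]
Thus $\|L^{\rm r}Q\|_0\gtrsim a^{\ell_0+1/2}$. As $|Q|\le M^{1/2}\le a^{-3/2}$, the lemma holds with $K_0=\ell_0+3$. \qed

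\end{document}
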